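\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The non-potential viscous Burgers equation]{On the long time behaviour of the non-potential viscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the viscous Burgers equation for vector fields that are not gradients. On a bounded domain of any dimension we bound the solution independently of the initial condition and of the viscosity. We deduce that the equation with additive white noise has an invariant measure, and that this measure is unique and exponentially mixing if enough modes are forced. On the three-dimensional torus we show that an oscillation of size $M$ is damped in a time of order $M$, also under a small force, so that all solutions enter a fixed ball modulo constants. In dimension $d\geq 4$ and without force the time is at most of order $M^{2-4/(d+1)}$. The periodic results hold for all drifts that are Lipschitz functions of the solution, and in this class the smallness of the force cannot be dropped.
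\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This article is about the question whether the multidimensional viscous Burgers equation is dissipative when neither the initial condition nor the force is a gradient. On bounded domains we answer it in the affirmative, for every dimension and every bounded force, and we prove the existence of an invariant measure for additive noise, together with exponential mixing. On the three-dimensional torus we answer it for small forces and arbitrarily large initial conditions. Our main tools are the backward characteristics of the solution.

The equation reads
\begin{equation}\label{E:Burgers}
u_t+u\cdot\nabla u=\nu\Delta u+f,
\end{equation}
where $u(t,x)\in\R^d$, $\nu>0$ is the viscosity and $f$ is a deterministic or random force. For gradient fields the Cole--Hopf transform, \cite{Co51,Ho50}, makes it linear, and the long time behaviour is well understood. Invariant measures were constructed in \cite{Si91,DDT94,EKMS00} for $d=1$ and in \cite{GIKP05,Bo16} for potential flows in higher dimensions. See \cite{BK07} for a survey.

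For general vector fields there is no such transform. There is no energy inequality either, because $\int (u\cdot\nabla u)\cdot u\,dx$ does not vanish. Global solutions exist by the maximum principle, \cite{KL57}. This argument was extended to other settings in \cite{PR16,Un17} and to random forces in \cite{BGN14,DWZ21,BDZZ26}. The resulting bounds grow with time: linearly for a bounded force, and exponentially for the additive noise in \cite{BGN14}. They give neither an absorbing set nor an invariant measure. The lack of estimates that are uniform in time is noted in \cite[Section 1.2]{Bo16}. The existence of an invariant measure in several dimensions is singled out as a difficult problem in \cite[Section 5]{DWZ21}, where multiplicative noise is studied on the torus. To the best of our knowledge it has remained open for additive non-potential noise, both for Dirichlet and for periodic boundary conditions.

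We solve the Dirichlet problem. The starting point is an elementary observation: the foot $x-tu(t,x)$ of the inviscid characteristic obeys a maximum principle also for $\nu>0$. It gives a bound that does not depend on the initial condition or on the viscosity (Theorem \ref{T:bound}) and, with white noise, invariant measures with Gaussian tails. Exponential mixing (Theorem \ref{T:ergodic}) then follows by the method of generalized couplings, which we take from \cite{HMS11,GMR17,BKS20}.

On the torus $x$ is unbounded and this observation is of no use. Constants are solutions for $f=0$, so that the quantity to estimate is the oscillation $M$ of $u$. If one treats $u$ merely as a drift of size $M$, one obtains a relaxation time that is exponential in $M$. To absorb a force one needs a time that is at most linear in $M$. We prove a linear bound for $d\leq 3$ and a subquadratic bound for all $d$ (Theorem \ref{T:torus}). The proof uses that the velocity is a martingale along the backward stochastic characteristics. This fact is well known, see for instance \cite{CI08}, and the quadratic variation of this martingale was recently used in \cite{Zh26} for a stability problem in exterior domains. The new ingredient is an estimate for two independent characteristics: as long as they fail to spread over the torus, the expected distance between their velocities grows at a definite rate. Dimension three is critical for this estimate.

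We do not settle the periodic problem for large forces or for white noise. We do show that for the class of equations covered by our proof the restriction to small forces is necessary (Proposition \ref{P:example}).

Section \ref{S:domain} treats bounded domains and Section \ref{S:torus} the torus; they are independent of each other. The coupling estimate needed in Section \ref{S:domain} is proved in an appendix.

We write $\|\cdot\|$ for the supremum norm, $|\cdot|_2$ for the $L^2$-norm and $\osc g:=\sup_{x,y}|g(x)-g(y)|$. The total variation distance of two probability measures is $\sup_A|\mu(A)-\mu'(A)|$. If $B$ is a Brownian motion and $h$ is bounded and adapted, then by Girsanov's theorem and Pinsker's inequality the laws of $B$ and $B+\int_0^\cdot h\,ds$ on $[0,1]$ have total variation distance at most
\begin{equation}\label{E:Pinsker}
\frac12\Big(\E\int_0^1|h_s|^2ds\Big)^{1/2},
\end{equation}
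see \cite[Appendix A]{BKS20}.

\section{Burgers equation on bounded domains}\label{S:domain}

\subsection{Preliminaries on the Dirichlet problem}
Let $D\subset\R^d$ be a bounded domain with smooth boundary and $L:=\diam D$. Let $E$ be the space of continuous vector fields on $\overline D$ that vanish on $\partial D$, with the norm $\|\cdot\|$. Let $E_\ast$ be the space of all $\zeta\in E\cap C^1(\overline D)$ with $\Delta\zeta\in E$, normed by
\[\|\zeta\|_\ast:=\|\zeta\|+\|\nabla\zeta\|+\max(1,\nu)\|\Delta\zeta\|.\]
Given $u_0\in E$, a measurable force $f$ with $|f|\leq F$ and a path $\xi\in C([0,\infty),E_\ast)$ with $\xi(0)=0$, we consider
\begin{equation}\label{E:Dirichlet}
u_t+u\cdot\nabla u=\nu\Delta u+f+\xi_t,\qquad u|_{\partial D}=0,\qquad u(0)=u_0.
\end{equation}

\begin{definition}
A function $u\in C([0,\infty),E)$ with $u(0)=u_0$ is a solution to (\ref{E:Dirichlet}) if $w:=u-\xi$ has $w_t,\nabla^2w\in L^p((\varepsilon,T)\times D)$ for all $p<\infty$ and $0<\varepsilon<T$, and almost everywhere
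\begin{equation}\label{E:w}
w_t+u\cdot\nabla w-\nu\Delta w=h,\qquad h:=f+\nu\Delta\xi-u\cdot\nabla\xi.
\end{equation}
\end{definition}

The local theory is standard, compare \cite{KL57,BGN14}. The Dirichlet heat semigroup satisfies $\|\nabla e^{t\Delta}g\|\leq Ct^{-1/2}\|g\|$, \cite[Chapter 3]{Lu95}. A contraction argument in the norm $\sup_t(\|w(t)\|+t^{1/2}\|\nabla w(t)\|)$ and parabolic $L^p$-theory therefore give a unique local solution, which depends continuously on the data. Its time of existence and its norm are controlled by $D$, $\nu$, $F$, $\|u_0\|$ and $\sup_t\|\xi(t)\|_\ast$. The same applies if $f$ is a bounded Lipschitz function of $u(t)\in E$.

We use the maximum principle for strong solutions, \cite[Chapter VII]{Li96}, in the following form. Suppose that a vector field $y$, continuous on $[0,T]\times\overline D$ and with the regularity of $w$, solves $y_t+u\cdot\nabla y-\nu\Delta y=g$ with $u$ and $g$ bounded. Then $y(t,x)$ lies within distance $\int_0^t\|g(s)\|ds$ of the closed convex hull of the values of $y$ on the parabolic boundary. This is the scalar principle applied to $y\cdot e$ for all unit vectors $e$.

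With $k:=\sup_{s\leq t}\|\xi(s)\|_\ast$ we have $\|h\|\leq F+k+k^2+k\|w\|$ on $[0,t]$. The maximum principle for $w$ and Gronwall's lemma give
\begin{equation}\label{E:growth}
\|w(t)\|\leq e^{kt}\big(\|u_0\|+t(F+k+k^2)\big),
\end{equation}
so that solutions are global.

\subsection{Bounds independent of the initial condition}
We set
\[K(t):=\sup\{\|\xi(s)-\xi(r)\|_\ast:\ \max(t-1,0)\leq r\leq s\leq t\}.\]

\begin{theorem}\label{T:bound}
Let $u$ be the solution to (\ref{E:Dirichlet}). There is a constant $C$, depending only on $L$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\xi=0$, then $\|u(t)\|\leq L/\tau+F\tau/2$ for all $0<\tau\leq t$.
\item[(ii)] For all $t>0$ we have $\|u(t)\|\leq C(t^{-1}+1+F+K(t))$.
\item[(iii)] For all $t\leq 1$ we have $\|u(t)\|\leq C(\|u_0\|+1+F+K(1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y(t,x):=x-tw(t,x)$. By (\ref{E:w}),
\[y_t+u\cdot\nabla y-\nu\Delta y=u-w-th=\xi-th.\]
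On the parabolic boundary we have $y=x\in\overline D$. The convex hull of $\overline D$ has diameter $L$, and therefore
\[t\|w(t)\|\leq L+\int_0^t\big(\|\xi(s)\|+s\|h(s)\|\big)ds.\]
We insert the bound for $\|h\|$ and apply Gronwall's lemma to $s\mapsto s\|w(s)\|$. With $k$ as above this yields
\begin{equation}\label{E:universal}
\|w(t)\|\leq e^{kt}\Big(\frac{L}{t}+k+\frac t2(F+k+k^2)\Big).
\end{equation}
The right hand side does not involve $u_0$. We may thus restart the equation at time $t-\tau$, with the path $\xi(t-\tau+\cdot)-\xi(t-\tau)$. For $\xi=0$ this gives (i). In general we choose $\tau=\min(t,1,1/K(t))$. Then $k\leq K(t)$, $k\tau\leq1$ and $1/\tau\leq t^{-1}+1+K(t)$, and (ii) follows. Statement (iii) follows from (\ref{E:growth}) if $tK(1)\leq1$, and from (ii) otherwise.
\end{proof}

\begin{corollary}
Let $\xi=0$ and $F>0$. For every $\nu>0$ and $u_0\in E$ we have $\|u(t)\|\leq\sqrt{2LF}$ for all $t\geq\sqrt{2L/F}$. If $f$ does not depend on time, then (\ref{E:Dirichlet}) has a compact global attractor in $E$.
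\end{corollary}

\begin{proof}
Take $\tau=\sqrt{2L/F}$ in (i). By the local theory all solutions subsequently enter a fixed bounded subset of $C^1(\overline D)$. A continuous semiflow with a compact absorbing set has a global attractor.
\end{proof}

\subsection{Invariant measures}
Let $(e_j)_{j\geq1}$ be an orthonormal basis of $L^2(D,\R^d)$ consisting of Dirichlet eigenfields of $-\Delta$, with eigenvalues $\lambda_1\leq\lambda_2\leq\dots$. We take $f=0$ and
\begin{equation}\label{E:noise}
\xi(t)=\sum_{j\geq1}a_j\beta_j(t)e_j,\qquad \sum_{j\geq1}|a_j|\,\|e_j\|_\ast\leq A<\infty,
\end{equation}
with independent real Brownian motions $\beta_j$. Then (\ref{E:Dirichlet}) defines a Feller process on $E$, whose transition probabilities we denote by $P_t(v,\cdot)$. By Jensen's inequality
\begin{equation}\label{E:Gauss}
\E\exp\Big(\frac{K(t)^2}{16A^2}\Big)\leq\E\exp\Big(\frac14\sup_{s\leq1}\beta_1(s)^2\Big)<\infty .
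\end{equation}

\begin{theorem}\label{T:ergodic}
Let $d\geq1$ and $\nu>0$, and let $\xi$ be as in (\ref{E:noise}).
\begin{enumerate}
\item[(i)] There is an invariant probability measure on $E$. Every such measure $\mu$ satisfies $\int\exp(c\|v\|^2)\mu(dv)\leq C$, where $c,C>0$ depend only on $L$ and $A$. In particular this bound is uniform in $\nu\in(0,1]$.
\item[(ii)] There is $N=N(D,\nu,A)$ with the following property. If $a_1,\dots,a_N\neq0$, then $\mu$ is unique, and there are $c',C'>0$ such that
\[\sup_{u_0\in E}\Big|\E\varphi(u(t))-\int\varphi\,d\mu\Big|\leq C'e^{-c't},\qquad t\geq0,\]
for all $\varphi:E\to\R$ with $|\varphi(v)-\varphi(v')|\leq\min(1,|v-v'|_2)$.
\end{enumerate}
\end{theorem}

For the proof we use costs of the form
\begin{equation}\label{E:cost}
\varrho(v,v'):=\min\big(1,\Lambda|v-v'|_2^{\alpha}\,\Theta(v,v')\big),\qquad \Theta(v,v'):=e^{\kappa(\|v\|^2+\|v'\|^2)},
\end{equation}
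and we write $W_\varrho(\mu,\mu')$ for the infimum of $\int\varrho\,d\pi$ over all couplings $\pi$ of $\mu$ and $\mu'$. The following lemma is proved in the appendix.

\begin{lemma}\label{L:contract}
There is $N=N(D,\nu,A)$ such that if $a_1,\dots,a_N\neq0$, then for suitable $\alpha\in(0,1)$, $\kappa>0$ and $\Lambda\geq1$ we have
\[W_\varrho(P_1(v,\cdot),P_1(v',\cdot))\leq\tfrac12\varrho(v,v')\quad\text{whenever }\varrho(v,v')<1.\]
\end{lemma}

We prove Theorem \ref{T:ergodic}.

\begin{proof}
By Theorem \ref{T:bound} (ii) and (\ref{E:Gauss}) we have $\E\exp(c\|u(1)\|^2)\leq C$ for all $u_0$. This gives the bound in (i). For $t\geq2$ the same theorem and the local theory bound $\|u(t)\|_{C^1}$ by an increasing function of $K(t)+K(t-1)$, and the law of this random variable does not depend on $t$. Hence the laws of $u(t)$, $t\geq2$, are tight in $E$, and the Krylov--Bogoliubov theorem provides an invariant measure.

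To see (ii), choose $r>0$ such that $\varrho(v,v')\leq\frac12$ whenever $\|v\|,\|v'\|\leq r$, and choose an integer $T\geq2L/r$. By (\ref{E:universal}) there is $\varepsilon>0$ such that on the event $\{\sup_{s\leq T}\|\xi(s)\|_\ast\leq\varepsilon\}$ we have $\|u(T)\|\leq r$ for all initial conditions. This event has a probability $p>0$, because $\xi$ is a centered Gaussian variable in the separable space $C([0,T],E_\ast)$. Driving two solutions by the same noise, we obtain
\[W_\varrho(P_T(v,\cdot),P_T(v',\cdot))\leq1-p/2\qquad\text{for all }v,v'\in E.\]

The functional $W_\varrho$ is convex, \cite[Theorem 4.8]{Vi09}, and $\varrho\leq1$. By Lemma \ref{L:contract}, $P_1$ therefore does not increase $W_\varrho$, and $W_\varrho(P_T(v,\cdot),P_T(v',\cdot))\leq\frac12\varrho(v,v')$ if $\varrho(v,v')<1$. Together these estimates show that $P_T$ contracts $W_\varrho$ by the factor $1-p/2$. Consequently
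\[W_\varrho(P_t(u_0,\cdot),\mu)\leq(1-p/2)^{\lfloor t/T\rfloor}\]
for any invariant $\mu$. Since $\varrho(v,v')\geq\min(1,|v-v'|_2)$, this implies (ii).
\end{proof}

\section{Burgers equation on the torus}\label{S:torus}

\subsection{Preliminaries on backward characteristics}
Let $\T^d=\R^d/\mathbb{Z}^d$, and let $b:\R^n\to\R^d$ be Lipschitz with constant at most one. We consider classical solutions $u\in C^{1,2}([0,\infty)\times\T^d,\R^n)$ of
\begin{equation}\label{E:torus}
u_t+b(u)\cdot\nabla u=\Delta u+f,\qquad |f|\leq F.
\end{equation}
For $n=d$ and $b(u)=u$ this is (\ref{E:Burgers}). The case of a general viscosity $\nu$ and side length $L$ reduces to it by scaling. Then $\osc u$ is replaced by the Reynolds number $L\osc u/\nu$ and $F$ by the Grashof number $FL^3/\nu^2$. In this section all constants depend only on $d$ and $n$.

Fix $t_0\geq0$, $T>0$ and $x\in\T^d$, and put $U(s,\cdot):=u(t_0+T-s,\cdot)$ for $s\in[0,T]$. The backward characteristic $X$ and its velocity $V$ are defined by
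\[dX_s=-b(V_s)\,ds+\sqrt2\,dB_s,\qquad X_0=x,\qquad V_s:=U(s,X_s),\]
where $B$ is a Brownian motion with filtration $(\mathcal F_s)$. By It\^o's formula
\begin{equation}\label{E:martingale}
V_s=V_0+N_s-\int_0^sf(t_0+T-r,X_r)\,dr
\end{equation}
with a square integrable martingale $N$, $N_0=0$. Taking expectations we see that
\begin{equation}\label{E:osc}
\osc u(t+s)\leq\osc u(t)+2Fs,\qquad s,t\geq0.
\end{equation}
Let $(X',V',N')$ be an independent copy of $(X,V,N)$ with the same starting point, and let $(\mathcal G_s)$ be the joint filtration. By (\ref{E:martingale}),
\[Z_s:=|V_s-V_s'|+2Fs\]
is a $(\mathcal G_s)$-submartingale. Since $V_T$ and $V_T'$ are values of $u(t_0)$,
\begin{equation}\label{E:budget}
Z_0=0,\qquad Z_T\leq\osc u(t_0)+2FT.
\end{equation}

Let $\gamma\in(0,1]$ be the minimum of the kernel of $e^{\Delta}$ on $\T^d$, and let $\eta:=\gamma/56$.

\begin{definition}
An interval $[2k,2k+2]\subset[0,T]$, $k\in\mathbb{N}_0$, is called quiet for $x$ if
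\[\PP\big(\osc_{[2k+1,2k+2]}V>7\eta\big)\leq\gamma/8.\]
\end{definition}

\begin{lemma}\label{L:quiet}
If some interval is quiet for both $x$ and $y$, then
\[|u(t_0+T,x)-u(t_0+T,y)|\leq(1-\gamma/2)\osc u(t_0)+2FT.\]
\end{lemma}

\begin{proof}
Let the interval be $[r-1,r+1]$. Put $\tau:=\inf\{s\geq r:|V_s-V_r|>7\eta\}$ and $h_s:=b(V_{s\wedge\tau})-b(V_r)$, so that $|h_s|\leq7\eta=\gamma/8$. Outside an event of probability at most $\gamma/8$,
\[X_{r+1}=X_r-b(V_r)+\sqrt2(B_{r+1}-B_r)-\int_r^{r+1}h_s\,ds .\]
Without the last term, the right hand side has a density that is at least $\gamma$ everywhere. By (\ref{E:Pinsker}), applied conditionally on $\mathcal F_r$, the last term changes the law by at most $\gamma/8$ in total variation. The laws of $X_{r+1}$ for the starting points $x$ and $y$ thus have distance at most $1-\gamma+2\cdot\gamma/4$. By (\ref{E:martingale}) the difference to be estimated is at most $(1-\gamma/2)\osc U(r+1)+2F(r+1)$, and we conclude by (\ref{E:osc}).
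\end{proof}

\subsection{Separation of two characteristics}
We show that each interval that is not quiet uses up a definite part of the total increment allowed by (\ref{E:budget}).

\begin{proposition}\label{P:separation}
There is $c_1>0$ such that the following hold for every interval $[2k,2k+2]$ that is not quiet.
\begin{enumerate}
\item[(i)] If $d\leq3$ and $F\leq\eta/17$, then $\E[Z_{2k+2}-Z_{2k}]\geq c_1$.
\item[(ii)] If $d\geq4$ and $F=0$, then for every $\vartheta\in(0,1]$
\[\vartheta^{-(d-3)/2}\,\E[Z_{2k+2}-Z_{2k}]+\vartheta^2\,\E|V_{2k+2}-V_{2k}|^2\geq c_1.\]
\end{enumerate}
\end{proposition}

\begin{remark}
The exponents come from the following count. Let $\ell$ be the time scale on which $V$ moves by about $\ell^{-1/2}$. On this scale $X$ spreads over a volume $\ell^{d/2}$, and the velocity is nearly constant there. Since $V$ is a function of the position, at most about $\ell^{-d/2}$ such velocities can occur at the same time. Hence $V$ and $V'$ nearly agree with probability at least about $\ell^{d/2}$, and then $|V-V'|$ grows by $\ell^{-1/2}$ in time $\ell$. The resulting rate is $\ell^{(d-3)/2}$. The scale $\ell$ is random, and for $d=3$ the proof must avoid any loss in summing over the scales.
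\end{remark}

\begin{proof}
We shift time so that the interval is $[0,2]$. We use only that $X$ and $X'$ are independent and have the same law. All constructions are stopped at time $2$. The Lebesgue measure of a set $S$ is denoted by $|S|$, and $\mathsf B(v,r)$ is the closed ball in $\R^n$.

\emph{Step 1: Blocks.} Choose a power of two $\ell_\ast\leq1$ such that $\eta/\sqrt{\ell_\ast}>2\sup|U|$. No constant below depends on $\ell_\ast$. Put $\sigma_0:=0$ and $\ell_0:=\ell_\ast$. The $j$-th \emph{block} starts at $\sigma_j$ and has \emph{length} $\ell_j$. It is \emph{broken} if
\[|V_s-V_{\sigma_j}|=\eta/\sqrt{\ell_j}\quad\text{for some }s\in[\sigma_j,\sigma_j+\ell_j].\]
In this case $\sigma_{j+1}$ is the first such $s$, which we call a \emph{break}, and $\ell_{j+1}:=\ell_\ast$. Otherwise $\sigma_{j+1}:=\sigma_j+\ell_j$ and $\ell_{j+1}:=2\ell_j$. The $\sigma_j$ are $(\mathcal F_s)$-stopping times, and $\ell_j$ is $\mathcal F_{\sigma_j}$-measurable. For $s\in[\sigma_j,\sigma_{j+1})$ we put $\ell(s):=\ell_j$, and we call $s$ \emph{late} if $s\geq\sigma_j+\ell_j/2$.

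The blocks between two consecutive breaks, or before the first break, form a \emph{run}. A block of length $\ell$ starts at time $\ell-\ell_\ast$ after the beginning of its run. In particular $\ell(s)\leq2$. Blocks of length $\ell_\ast$ cannot be broken, and every other block follows an unbroken block of half its length. This implies
\begin{equation}\label{E:sumlength}
\sum_{j:\,\sigma_j<2}\ell_j\leq3+4=7.
\end{equation}

Suppose that there is no break in $[\frac12,2]$. Then $[1,2)$ meets only blocks of a single run, with lengths among $\frac12$, $1$ and $2$. Hence $\osc_{[1,2]}V\leq2\eta(\sqrt2+1+1/\sqrt2)\leq7\eta$. Since the interval is not quiet, there is a break in $[\frac12,2]$ with probability at least $\gamma/8$.

Let $\mathcal P$ be the set of late times in those blocks whose successor is broken. A run that ends in a broken block of length $\ell$ lasts at most $2\ell$ and contributes $\ell/4$ to $|\mathcal P|$. A break in $[\frac12,2]$ therefore implies $|\mathcal P|\geq\frac1{16}$, and
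\[\E|\mathcal P|\geq2p,\qquad p:=\gamma/256.\]

In case (ii) the process $V$ is a martingale. A broken block of length $\ell<2\vartheta$ has squared increment $\eta^2/\ell$ and contributes $\ell/4\leq\vartheta^2\eta^{-2}\cdot\eta^2/\ell$ to $|\mathcal P|$. By the orthogonality of martingale increments,
\[\E|\{s\in\mathcal P:\ell(s)<\vartheta\}|\leq\vartheta^2\eta^{-2}\,\E|V_2-V_0|^2.\]
If the right hand side is at least $p$, then (ii) holds. In case (i) we put $\vartheta:=0$. In both cases we may now assume that
\begin{equation}\label{E:P}
\E|\{s\in\mathcal P:\ell(s)\geq\vartheta\}|\geq p.
\end{equation}

\emph{Step 2: Active times.} Put $s^+:=\min(s+3\ell(s),2)$. We call $s\in[0,2)$ \emph{active} if it is late, $\ell(s)\geq\vartheta$ and
\begin{equation}\label{E:active}
\PP\Big(\sup_{s\leq t\leq s^+}|V_t-V_s|\geq\frac{\eta}{3\sqrt{\ell(s)}}\;\Big|\;\mathcal F_s\Big)\geq\frac p4 .
\end{equation}
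By the Markov property the left hand side is a Borel function of $(s,X_s,\ell(s))$. If $s\in\mathcal P$, then $V$ changes by $\eta/\sqrt{2\ell(s)}$ between two times in $[s,s^+]$, so that the event in (\ref{E:active}) occurs. Hence for each $s$ the probability that $s\in\mathcal P$, $\ell(s)\geq\vartheta$ and $s$ is not active is at most $p/4$. By (\ref{E:P}),
\begin{equation}\label{E:manyactive}
\int_0^2\PP(s\text{ is active})\,ds\geq p/2.
\end{equation}

Let $\delta(s):=\kappa/\sqrt{\ell(s)}$ with $\kappa:=p\eta/96$. On $[s,s^+]$ the force term in (\ref{E:martingale}) is at most $2F\leq\eta/(6\sqrt{\ell(s)})$. If $s$ is active, then (\ref{E:active}) and Doob's maximal inequality give
\[\E\big[|N_{s^+}-N_s|\,\big|\,\mathcal F_s\big]\geq\frac p4\cdot\frac{\eta}{6\sqrt{\ell(s)}}=4\delta(s).\]
On the other hand, by (\ref{E:martingale}),
\[Z_{s^+}-Z_s\geq\big|V_s-V'_s+(N_{s^+}-N_s)-(N'_{s^+}-N'_s)\big|-|V_s-V_s'|.\]
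Given $\mathcal G_s$ and the whole path of $X$, the increment of $N'$ has mean zero. By Jensen's inequality we obtain $\E[Z_{s^+}-Z_s|\mathcal G_s]\geq4\delta(s)-2|V_s-V_s'|$ if $s$ is active. This conditional expectation is also nonnegative. Let $\mu_s$ be the common law of $V_s$ and $V_s'$. Since $V_s'$ is independent of $\mathcal F_s$,
\begin{equation}\label{E:gain}
\E[Z_{s^+}-Z_s\,|\,\mathcal F_s]\geq2\delta(s)\,\mu_s\big(\mathsf B(V_s,\delta(s))\big)\qquad\text{if $s$ is active.}
\end{equation}

\emph{Step 3: Most velocities occupy a large volume.} Let $\pi_s$ be the image of the Lebesgue measure on $\T^d$ under $U(s,\cdot)$, and let $\varepsilon\in(0,1)$ be fixed later. We call $s$ \emph{thin} if it is late and
\[\pi_s\big(\mathsf B(V_s,\delta(s))\big)<\varepsilon\,\ell(s)^{d/2}.\]
Fix $j$, condition on $\mathcal F_{\sigma_j}$ and abbreviate $\sigma=\sigma_j$, $\ell=\ell_j$ and $\delta=\kappa/\sqrt\ell$. Let $t\in[\ell/2,\ell)$ and $s=\sigma+t<2$. If $s<\sigma_{j+1}$ and $s$ is thin, then $X_s$ belongs to
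\[S:=\big\{z\in\T^d:\ |U(s,z)-V_\sigma|\leq\eta/\sqrt\ell,\ \ \pi_s(\mathsf B(U(s,z),\delta))<\varepsilon\ell^{d/2}\big\}.\]
The ball $\mathsf B(V_\sigma,\eta/\sqrt\ell)$ can be covered by $C$ balls of radius $\delta/2$, where $C$ depends only on $n$ and $\eta/\kappa$. Each of these balls that meets $U(s,S)$ has $\pi_s$-measure less than $\varepsilon\ell^{d/2}$. Thus $|S|\leq C\varepsilon\ell^{d/2}$.

For $r\in[\sigma,s]$ let $h_r:=b(V_{r\wedge\sigma_{j+1}})-b(V_\sigma)$, so that $\int_\sigma^s|h_r|^2dr\leq\eta^2$. Let $\mathbb Q$ be the Girsanov measure under which $\widetilde B:=B-2^{-1/2}\int_\sigma^\cdot h_r\,dr$ is a Brownian motion after time $\sigma$. Then $\E_{\mathbb Q}(d\PP/d\mathbb Q)^2\leq e^{\eta^2/2}$. On $\{s<\sigma_{j+1}\}$ we have
\[X_s=X_\sigma-t\,b(V_\sigma)+\sqrt2(\widetilde B_s-\widetilde B_\sigma).\]
Since $\ell/2\leq t\leq2$, the right hand side has a density at most $C\ell^{-d/2}$ on $\T^d$ under $\mathbb Q$. By the Cauchy--Schwarz inequality,
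\[\PP\big(s<\sigma_{j+1},\ s\text{ is thin}\,\big|\,\mathcal F_\sigma\big)\leq C\sqrt\varepsilon.\]
We integrate over $t$, sum over $j$ and use (\ref{E:sumlength}) to obtain
\begin{equation}\label{E:thin}
\int_0^2\PP(s\text{ is thin})\,ds\leq C\sqrt\varepsilon.
\end{equation}

\emph{Step 4: From volume to probability.} Let $R_s$ be the set of all $v\in\R^n$ such that $\mu_s(\mathsf B(v,r))<\varepsilon\pi_s(\mathsf B(v,r))$ for at least one of the finitely many radii $r=\kappa/\sqrt\ell$, where $\ell\in[\ell_\ast,2]$ is a power of two. The set $R_s$ is bounded. By the Besicovitch covering theorem, \cite[Theorem 2.7]{Ma95}, it is covered by countably many such balls whose overlap is bounded by a constant depending only on $n$. Since $\pi_s$ is a probability measure,
\begin{equation}\label{E:rare}
\PP(V_s\in R_s)=\mu_s(R_s)\leq C\varepsilon.
\end{equation}

We call $s$ \emph{good} if it is active, not thin, and $V_s\notin R_s$. This is an $\mathcal F_s$-measurable event. By (\ref{E:manyactive}), (\ref{E:thin}) and (\ref{E:rare}) we can fix $\varepsilon=\varepsilon(d,n)$ such that
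\begin{equation}\label{E:good}
\int_0^2\PP(s\text{ is good})\,ds\geq p/4.
\end{equation}
At a good time $\mu_s(\mathsf B(V_s,\delta(s)))\geq\varepsilon^2\ell(s)^{d/2}$, and (\ref{E:gain}) becomes
\begin{equation}\label{E:goodgain}
\E[Z_{s^+}-Z_s\,|\,\mathcal F_s]\geq2\kappa\varepsilon^2\,\ell(s)^{(d-1)/2}.
\end{equation}

\emph{Step 5: Summation.} By (\ref{E:good}) there is a deterministic $\theta$ such that the grid $G:=(\theta+\ell_\ast\mathbb Z)\cap[0,2)$ satisfies $\ell_\ast\sum_{s\in G}\PP(s\text{ is good})\geq p/4$. Let $s_1$ be the first good point of $G$, and let $s_{i+1}$ be the first good point of $G$ that is at least $s_i+3\ell(s_i)$, as long as such points exist. The intervals $[s_i,s_i+3\ell(s_i))$ are disjoint and contain all good points of $G$. The $i$-th of them contains at most $3\ell(s_i)/\ell_\ast$ points of $G$. Hence
\[\E\sum_i\ell(s_i)\geq p/12.\]
With the convention $s_i=s_i^+=2$ once the selection has ended, $s_1\leq s_1^+\leq s_2\leq\dots$ are stopping times with finitely many values. By optional sampling the increments of $Z$ over the remaining intervals have nonnegative expectation. Thus, by (\ref{E:goodgain}),
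\[\E[Z_2-Z_0]\geq\E\sum_i(Z_{s_i^+}-Z_{s_i})\geq2\kappa\varepsilon^2\,\E\sum_i\ell(s_i)\,\ell(s_i)^{(d-3)/2},\]
where the sums run over the selected points. For $d\leq3$ we have $\ell(s_i)^{(d-3)/2}\geq\frac12$, and for $d\geq4$ we have $\ell(s_i)^{(d-3)/2}\geq\vartheta^{(d-3)/2}$. This proves (i) and (ii).
\end{proof}

\subsection{Relaxation of the oscillation}
Put
\[\alpha_d:=1\quad\text{for }d\leq3,\qquad\alpha_d:=2-\frac4{d+1}\quad\text{for }d\geq4.\]

\begin{theorem}\label{T:torus}
There are $F_0,c,C>0$, depending only on $d$ and $n$, with the following property. Let $u$ be a solution to (\ref{E:torus}), and assume that either $d\leq3$ and $F\leq F_0$, or $d\geq4$ and $F=0$. Then
\[\osc u(t)\leq C\big(F+e^{-c(t-t_\ast)}\big)\qquad\text{for all }t\geq t_\ast:=C\,(\osc u(0))^{\alpha_d}.\]
\end{theorem}

\begin{proof}
Let $t_0\geq0$ and $M\geq\max(1,\osc u(t_0))$. Put $k_0:=\lfloor8M^{\alpha_d}/c_1\rfloor+1$ and $T=T(M):=2k_0$, so that $T\leq C_2M^{\alpha_d}$ with a constant $C_2$. Let
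\[F_0:=\min\Big(\frac\eta{17},\frac{c_1}{16},\frac\gamma{8C_2}\Big).\]
For a given starting point we count the intervals $[2k,2k+2]\subset[0,T]$ that are not quiet. If $d\leq3$, then by Proposition \ref{P:separation} (i) and (\ref{E:budget}) their number is at most
\[(M+4Fk_0)/c_1<k_0/8+k_0/4.\]
If $d\geq4$, then $\sum_k\E|V_{2k+2}-V_{2k}|^2=\E|V_T-V_0|^2\leq M^2$. By Proposition \ref{P:separation} (ii) with $\vartheta=M^{-2/(d+1)}$ their number is at most
\[\big(\vartheta^{-(d-3)/2}M+\vartheta^2M^2\big)/c_1=2M^{\alpha_d}/c_1<k_0/4.\]
In both cases more than half of the $k_0$ intervals are quiet. Any two starting points therefore share a quiet interval, and Lemma \ref{L:quiet} gives
\begin{equation}\label{E:step}
\osc u(t_0+T(M))\leq(1-\gamma/2)\osc u(t_0)+2FT(M)\leq(1-\gamma/4)M.
\end{equation}

We apply (\ref{E:step}) successively with $M=(1-\gamma/4)^i\osc u(0)$, $i=0,1,\dots$, as long as this number exceeds one. The times $T(M)$ are dominated by a geometric series, so that $\osc u(t')\leq1$ at some time $t'\leq C(\osc u(0))^{\alpha_d}$. From then on we apply (\ref{E:step}) with $M=1$ and obtain
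\[\osc u(t'+iT(1))\leq(1-\gamma/2)^i+4FT(1)/\gamma,\qquad i\geq0.\]
The intermediate times are covered by (\ref{E:osc}).
\end{proof}

\subsection{Large forces}
For general $b$ the restriction $F\leq F_0$ in Theorem \ref{T:torus} is necessary.

\begin{proposition}\label{P:example}
Let $d\geq1$ and $n=2$. There are a function $b$ with Lipschitz constant one and a number $F<\infty$ such that (\ref{E:torus}) has steady solutions of arbitrarily large oscillation, with forces satisfying $|f|\leq F$.
\end{proposition}

\begin{proof}
It suffices to consider $d=1$. Let $b(p,q):=\min(q,(p-q)/2)$ for $0\leq q\leq p$, and extend $b$ to $\R^2$ as an odd function under the reflections in the axes and the diagonals. Then $b$ has Lipschitz constant one and is invariant under the rotation $R$ by $\pi/2$.

Fix an even $C^2$-function $g$ with $0\leq g\leq1$ on $[-1,1]$ and $g(\sigma)=|\sigma|$ for $|\sigma|\geq1$. For $M\geq4$ define a closed $C^2$-curve, a square with rounded corners, by
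\[\Gamma(\sigma):=(M-g(\sigma),\sigma)\quad\text{for }|\sigma|\leq M/2,\qquad\Gamma(\sigma+M):=R\,\Gamma(\sigma).\]
The function $\beta:=b\circ\Gamma$ is odd and $M$-periodic, and $\beta(\sigma)=\min(\sigma,M/2-\sigma)$ on $[0,M/2]$. Its primitive $\Phi(\sigma):=\int_0^\sigma\beta$ is $M$-periodic and satisfies $\sigma^2/8\leq\Phi(\sigma)\leq\sigma^2/2$ for $|\sigma|\leq M/2$. Hence there is $k\in(0,128\pi^2]$ such that
\[\int_{-M/2}^{M/2}\frac{d\sigma}{k+\Phi(\sigma)}=\frac14.\]
The solution of $\sigma'=k+\Phi(\sigma)$, $\sigma(0)=0$, satisfies $\sigma(x+1)=\sigma(x)+4M$ and $\sigma''=\beta(\sigma)\sigma'$. Thus $u:=\Gamma\circ\sigma$ is $1$-periodic, $\osc u\geq2(M-1)$, and
\[b(u)u'-u''=-\Gamma''(\sigma)(k+\Phi(\sigma))^2=:f.\]
Since $\Gamma''$ vanishes at distance more than one from $M\mathbb Z$, we have $|f|\leq\|g''\|(128\pi^2+\frac12)^2$ for all $M$.
\end{proof}

\begin{remark}
Near $x=0$ the drift in this example is the Cole--Hopf field $-2(\log\cos(\sqrt{k/2}\,x))'$. It confines the backward characteristics, and they escape only at a rate of order $1/M$. The example uses that $b$ is nonlinear. We do not know whether such traps exist for $b(u)=u$ on $\T^3$, that is, whether the Burgers equation itself is dissipative there for large forces. Nor do we know whether the exponents $\alpha_d$ are optimal for it.
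\end{remark}

\section*{Appendix}

\subsection*{The coupling estimate}
We prove Lemma \ref{L:contract}. The argument is the feedback control construction of \cite{GMR17,BKS20}, with Theorem \ref{T:bound} in place of the energy inequality. We truncate the control so that this theorem applies to the controlled equation with constants independent of $N$.

\begin{proof}
Let $\Pi_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$, and let $\lambda:=\nu\lambda_{N+1}/2$. Let $u$ solve (\ref{E:Dirichlet}) with initial condition $v$ and $f=0$. Let $\widetilde u$ solve it with the same noise, with initial condition $v'$, and with the force
\[g:=\frac{\lambda\Pi_Nz}{\max(1,\lambda\|\Pi_Nz\|)},\qquad z:=u-\widetilde u.\]
Then $\|g\|\leq1$, $\langle g,z\rangle_{L^2}\geq0$ and $z_t+u\cdot\nabla z+z\cdot\nabla\widetilde u=\nu\Delta z-g$. We test this equation with $z$ and integrate by parts in the term containing $\nabla\widetilde u$. This gives
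\[\frac12\frac{d}{dt}|z|_2^2+\nu|\nabla z|_2^2+\langle g,z\rangle_{L^2}\leq\big(\|u\|+(1+\sqrt d)\|\widetilde u\|\big)|z|_2|\nabla z|_2 .\]
By Young's inequality and Theorem \ref{T:bound} (iii) with $F=1$, we have on $(0,1]$
\begin{equation}\label{E:difference}
\frac{d}{dt}|z|_2^2+\nu|\nabla z|_2^2+2\langle g,z\rangle_{L^2}\leq2Y|z|_2^2,\qquad Y:=C_1\big(1+\|v\|^2+\|v'\|^2+K(1)^2\big),
\end{equation}
with $C_1=C_1(D,\nu)$. In particular $|z(t)|_2\leq|v-v'|_2\,e^Y$ for $t\leq1$.

Choose $\varepsilon_N>0$ such that $\lambda\|\Pi_N\zeta\|\leq1$ whenever $|\zeta|_2\leq\varepsilon_N$. On the event $\Omega_0:=\{|v-v'|_2\,e^Y\leq\varepsilon_N\}$ we have $g=\lambda\Pi_Nz$ throughout $[0,1]$. Since $\nu|\nabla z|_2^2+2\lambda|\Pi_Nz|_2^2\geq2\lambda|z|_2^2$, it follows from (\ref{E:difference}) that
\begin{equation}\label{E:decay}
|z(1)|_2\leq|v-v'|_2\,e^{Y-\lambda}\qquad\text{on }\Omega_0.
\end{equation}

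By Theorem \ref{T:bound} (ii) we have $\|u(1)\|+\|\widetilde u(1)\|\leq C(1+K(1))$. In view of (\ref{E:Gauss}) we can choose first $\kappa$ and then $\alpha\leq\kappa/C_1$ in (\ref{E:cost}) so small that
\begin{equation}\label{E:moments}
\E\big[e^{\alpha Y}\Theta(u(1),\widetilde u(1))\big]+\big(\E e^{2\alpha Y}\big)^{1/2}\leq C_0\,\Theta(v,v').
\end{equation}
Here $\kappa$, $\alpha$ and $C_0$ depend only on $D$, $\nu$ and $A$. Fix $N$ such that $C_0e^{-\alpha\lambda}\leq\frac14$, and assume that $a_1,\dots,a_N\neq0$. Below, $C_N$ denotes constants that may depend on $N$ and on these coefficients, but not on $v$, $v'$ or $\Lambda$.

By Markov's inequality and (\ref{E:moments}),
\[\PP(\Omega_0^c)\leq C_N|v-v'|_2^\alpha\,\Theta(v,v').\]
Next, $\widetilde u$ is the solution with $f=0$ driven by $\xi+\int_0^\cdot g\,ds$. This path arises from $\xi$ by adding to $\beta_j$ the bounded drift $a_j^{-1}\langle g,e_j\rangle_{L^2}$, for $j\leq N$. Moreover $|g|_2\leq C_N\min(1,|z|_2)\leq C_N|v-v'|_2^\alpha e^{\alpha Y}$. By (\ref{E:Pinsker}) and (\ref{E:moments}), the total variation distance between the law of $\widetilde u(1)$ and $P_1(v',\cdot)$ is at most $C_N|v-v'|_2^\alpha\,\Theta(v,v')$.

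Since $\varrho\leq1$, these two estimates together with (\ref{E:decay}) and (\ref{E:moments}) yield
\[W_\varrho(P_1(v,\cdot),P_1(v',\cdot))\leq\big(\Lambda C_0e^{-\alpha\lambda}+C_N\big)|v-v'|_2^\alpha\,\Theta(v,v').\]
The lemma follows with $\Lambda:=\max(1,4C_N)$.
\end{proof}

\end{document}
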